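# Integral realisation and Schur duality for all ıquantum groups of type AIII

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Wu realised the ıquantum group $\mathbf U^\jmath(n)$ over $\mathbb Q(v)$ inside a product of $q$-Schur algebras of type B. They also showed that its Lusztig form maps onto each integral Schur algebra. We realise the Lusztig form itself, for every Satake diagram of type AIII and with two parameters. We then prove both halves of Schur duality with the Hecke algebra of type B, in every rank and over every commutative ring. The image of the Hecke algebra has a basis indexed by signed permutations without long decreasing subsequences. We also prove the integral basis conjecture of Du and Wu.

## 1. Introduction

Let $N=2n+m$. The ıquantum group $\mathbf U^\imath\subset \mathbf U_q(\mathfrak{gl}_N)$ of type AIII quantises $\mathfrak{gl}_{n+m}\oplus\mathfrak{gl}_n$. It is quasi-split when $m\le1$. Its action on $V^{\otimes r}$ commutes with the Hecke algebra of type $B_r$ with parameters $p,q$.

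**Known results.**

* Over fields of rational functions, the double centraliser property is due to Bao–Wang [BW] and Bao–Wang–Watanabe [BWW] for $m\le 1$, and to Shen–Wang [SW] for all $m$.
* For $m=1$ and $p=q$, Du–Wu [DW1, Theorems 7.1 and 6.5] proved a realisation of Beilinson–Lusztig–MacPherson (BLM) type over the fraction field, and surjectivity of the Lusztig form onto the Schur algebras. They conjectured a basis of that form [DW1, Remarks 6.6(4)]. They treated $m=0$, with one parameter, in [DW2].
* For $m\le1$, idempotented realisations are in [BKLW] and, with two parameters, in [LL]. A recent geometric version is [LSY]. Bases of the Hom spaces that make up the Schur algebras for general $m$ go back to [DJM, DS].
* Luo–Wang [LW, §3.3] proved a double centraliser theorem over $\mathbb Z[q^{\pm1}]$ for sums of permutation modules that include the regular one. For tensor space with $m\le1$ this means $r\le n$. They suspect that the hypothesis is unnecessary and note that this calls for a new argument.
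* The type A case $n=0$ is known integrally [BLM, F, DPS].

**New results.** The precise statements are in §2.

* Theorem A is the realisation for all $m$ and two parameters, at the level of integral forms.
* Theorem B is the full double centraliser property for all $n,m,r$, all commutative rings and all invertible $p,q$. In particular it removes the Luo–Wang hypothesis for tensor space of type B.
* Theorem C is the Du–Wu conjecture.

To my knowledge, for $n\ge1$ and $m\geq2$ neither the rational realisation nor either half of the integral duality was known. The Hecke half of Theorem B is new already in the setting of [DW1].

**Sources of ideas.** The monomials in §5 follow [BLM], and the use of matrix entries as coordinates follows [LW]. The leading-term argument in §7 is modelled on Letzter's treatment of spherical vectors [Le]; see [BS, SZ] for related work on integral symmetric spaces. The straightening in §7 adapts an idea of Baik–Rains [BR], and the colouring adapts the Erdős–Szekeres labelling.

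## 2. Definitions and statements

Let $\mathcal A$ be a domain containing the Laurent polynomial ring $\mathbb Z[q^{\pm1}]$, let $p\in\mathcal A^\times$, and let $\mathbb F$ be the fraction field. The main examples are $\mathbb Z[p^{\pm1},q^{\pm1}]$, and $\mathbb Z[q^{\pm1}]$ with $p=q$. Throughout, $R$ is any commutative $\mathcal A$-algebra. Put
$$[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad {t\brack k}=\prod_{j=1}^k\frac{tq^{1-j}-t^{-1}q^{j-1}}{q^j-q^{-j}}.$$

Fix $n,m\ge0$ with $N=2n+m\ge1$. Split the *letters* $1,\dots,N$ into
$$I^-=[1,n],\qquad I^\bullet=[n+1,n+m],\qquad I^+=[n+m+1,N],$$
and put $J=I^\bullet\cup I^+$ and $i'=N+1-i$. Letters in $I^\bullet$ are *black* and the others are *white*. Let $\tau i=i$ for black $i$ and $\tau i=i'$ for white $i$. A *node* $i\in[1,N-1]$ is black if the letters $i,i+1$ are both black, and white otherwise.

### The Hecke action

Let $W$ be the group of permutations $w$ of $\{\pm1,\dots,\pm r\}$ with $w(-k)=-w(k)$. Its Coxeter generators are $s_0=(1,-1)$ and $s_k=(k,k+1)(-k,-k-1)$. Extend a word $f=(f_1,\dots,f_r)$ by $f_{-k}=\tau f_k$, and put $wf=f\circ w^{-1}$.

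Call $s_k$ ($k\ge1$) an *ascent* of $f$ if $f_k<f_{k+1}$. Call $s_0$ an ascent if $f_1\in I^+$. Put $q_{s_0}=p$, and $q_s=q$ for the other generators.

Let $V$ be the free $\mathcal A$-module on $v_1,\dots,v_N$. The Hecke algebra $H$ of $W$, with $(T_s-q_s)(T_s+q_s^{-1})=0$, acts on the basis $v_f$ of $V^{\otimes r}$ by
$$T_sv_f=\begin{cases}q_sv_f& \text{if } sf=f,\\ v_{sf}& \text{if $s$ is an ascent of } f,\\ v_{sf}+(q_s-q_s^{-1})v_f&\text{otherwise.}\end{cases}\tag{1}$$
This is the action of [SW, §2.2], with the order of letters reversed. The Schur algebra is $S_R(r)=\operatorname{End}_{H_R}(V_R^{\otimes r})$.

### The ıquantum group

Let $\mathbf U=\mathbf U_q(\mathfrak{gl}_N)$ over $\mathbb F$, with generators $E_i,F_i,D_a^{\pm1}$, and put $K_i=D_iD_{i+1}^{-1}$. The $D_a$ are group-like, and
$$\Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i+1\otimes F_i .$$
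On $V$, the elements $E_i,F_i$ act as the matrix units $e_{i,i+1},e_{i+1,i}$, and $D_av_b=q^{\delta_{ab}}v_b$. Write $\mathbf e_a\in\mathbb Z^N$ for the weight of $v_a$, and $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$.

We use three standard facts [BLM, Lu2]. The algebra $\mathbf U$ commutes with $T_{s_k}$ for $k\ge1$. It acts faithfully on $\bigoplus_rV_{\mathbb F}^{\otimes r}$. Lusztig's form $U_{\mathcal A}$ is a Hopf algebra, stable under his braid automorphisms, that preserves each $V^{\otimes r}$.

For $a\in J$, put $d_a=D_a$ if $a$ is black and $d_a=D_aD_{a'}$ otherwise. For a black node $i$, put $B_i=F_i$. For a white node $i\ne N-i$, put
$$B_i=F_i+c_iY_iK_i .$$
Here $Y_i=E_{N-i}$ and $c_i=1$ unless $i\in\{n,n+m\}$. In those two cases, with $[x,y]_q=xy-qyx$,
$$\begin{aligned}Y_n&=[E_{n+1},[E_{n+2},\dots,E_{n+m}]_q]_q,& c_n&=p^{-1},\\ Y_{n+m}&=[E_{n+m-1},[E_{n+m-2},\dots,E_{n}]_q]_q,& c_{n+m}&=pq^{-1}(-q)^{1-m}.\end{aligned}$$
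For $m=1$ this means $Y_n=E_{n+1}$ and $Y_{n+1}=E_n$. For all the elements so far, divided powers are $x^{(k)}=x^k/[k]!$.

The remaining node is $i=n$ when $m=0$. Put $\zeta=(p-p^{-1})/(q-q^{-1})$ and
$$B_n=F_n+qE_nK_n+\zeta K_n .$$
Define its divided powers by $B_n^{(-1)}=0$, $B_n^{(0)}=1$ and
$$[k+1]B_n^{(k+1)}=(B_n-\zeta q^{2k}d_{n+1}^{-1})B_n^{(k)}-\frac{q^k-q^{3k-2}d_{n+1}^{-2}}{q-q^{-1}}B_n^{(k-1)}.\tag{2}$$

The *Lusztig form* $U^\imath_{\mathcal A}$ is the $\mathcal A$-algebra generated by all $B_i^{(k)}$, the $E_j^{(k)}$ for black nodes $j$, and the $d_a^{\pm1}$ and ${d_a\brack k}$ for $a\in J$. Put $\mathbf U^\imath=\mathbb F\,U^\imath_{\mathcal A}$ and $U^\imath_R=R\otimes U^\imath_{\mathcal A}$.

Up to conventions, $\mathbf U^\imath$ is the $\mathfrak{gl}_N$ version of the algebra in [SW]. For $m=1$ and $p=q$ it is $\mathbf U^\jmath(n)$, with the Cartan generator $D_{n+1}^2$ replaced by $D_{n+1}$.

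### Coordinates

Let
$$\mathcal Q=\big(I^+\times[1,N]\big)\cup\big(I^\bullet\times(I^-\cup I^\bullet)\big).$$
Let $\Xi$ be the set of $\mathbb N$-matrices supported on $\mathcal Q$, and let $\Xi^0$ consist of those with zero diagonal. Each $C\in\Xi$ is uniquely $A+\lambda$, with $A\in\Xi^0$ and a diagonal $\lambda\in\mathbb N^J$. Write $|C|$ for the sum of its entries.

Let $X_{g,f}(x)$ be the coefficient of $v_g$ in $xv_f$. For $C\in\Xi$, list the pairs $(i,j)$ in lexicographic order, each $c_{ij}$ times, as $(g_1,f_1),\dots,(g_r,f_r)$. Put $X_C=X_{g,f}$.

Let $\mathcal L=\mathbb F[t_a^{\pm1}:a\in J]$. Let $\mathcal C\subset \mathcal L$ be Lusztig's Cartan algebra. It is an $\mathcal A$-algebra that contains the $t_a^{\pm1}$ and is stable under the shifts $t_a\mapsto q^{\pm1}t_a$. By [Lu1] it has the basis
$$t^\delta{t\brack\mu}=\prod_{a\in J} t_a^{\delta_a}{t_a\brack\mu_a}\qquad(\delta\in\{0,1\}^J,\ \mu\in\mathbb N^J).$$

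**Theorem A.** *The $X_C$ with $|C|=r$ are the coordinates with respect to a basis $\{\xi_C\}$ of $S_{\mathcal A}(r)$, and $S_R(r)=R\otimes S_{\mathcal A}(r)$. For $A\in\Xi^0$ and $c\in\mathcal L$, put*
$$A(c)=\sum_{\lambda\in\mathbb N^J}c(q^\lambda)\,\xi_{A+\lambda}\ \in\ \prod_{r\ge0}S_{\mathbb F}(r).$$

1. *The action on tensor spaces maps $\mathbf U^\imath$ isomorphically onto the space with $\mathbb F$-basis $\{A(t^{\mathbf j}):A\in\Xi^0,\ \mathbf j\in\mathbb Z^J\}$.*
2. *It maps $U^\imath_{\mathcal A}$ isomorphically onto the module with $\mathcal A$-basis $\{A(t^\delta{t\brack\mu})\}$.*
3. *The elements $d^\delta{d\brack\mu}M_A$, with $M_A$ the monomials of §5, form an $\mathcal A$-basis of $U^\imath_{\mathcal A}$. Moreover $U^\imath_{\mathcal A}=\mathbf U^\imath\cap U_{\mathcal A}$.*

Call $w\in W$ *good* if both of the following hold.

* (G1) The sequence $w(-r),\dots,w(-1),w(1),\dots,w(r)$ has no decreasing subsequence of length $N+1$.
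* (G2) The negative terms of $w(1),\dots,w(r)$ contain no decreasing subsequence of length $n+1$.

**Theorem B.** *For all $n,m,r$ and all $R$, both maps*
$$U^\imath_R\longrightarrow\operatorname{End}_{H_R}(V_R^{\otimes r}),\qquad H_R\longrightarrow\operatorname{End}_{U^\imath_R}(V_R^{\otimes r})$$
*are surjective. The images of the $T_w$ with $w$ good form an $R$-basis of $\operatorname{End}_{U^\imath_R}(V_R^{\otimes r})$.*

Consequently the annihilator of $V_R^{\otimes r}$ in $H_R$ is free and commutes with base change. For $R\ne0$ it vanishes exactly when $r\le n$.

**Theorem C.** *In the notation of [DW1], recalled in §6, the elements $d_1^{\delta_1}\cdots d_{n+1}^{\delta_{n+1}}\mathcal M^{A,\lambda}$ with $\delta_a\in\{0,1\}$ form a $\mathbb Z[v^{\pm1}]$-basis of the Lusztig form of $\mathbf U^\jmath(n)$.*

## 3. The generators

**Lemma 1.** *The algebra $U^\imath_{\mathcal A}$ commutes with $H$ and preserves $V^{\otimes r}$.*

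*Proof.* The operator $T_{s_0}$ is $\kappa\otimes1\otimes\cdots\otimes1$ for an operator $\kappa$ on $V$. For the first claim it suffices to show that each generator $u$ of $\mathbf U^\imath$ commutes with $\kappa$ on $V$ and satisfies $\Delta u\in\mathbf U^\imath\otimes\mathbf U$. This is clear for the subalgebra $\mathbf U'$ generated by the $d_a^{\pm1}$ and the black $E_j,F_j$.

Let $i\neq N-i$ be white. We claim that
$$\Delta Y_i\in Y_i\otimes1+\mathbf U'K_{N-i}^{-1}\otimes\mathbf U .$$
This holds for the innermost term $E_{N-i}$. It passes from an inner bracket $Y$ to $[E_j,Y]_q$, because $j$ is black and $[K_j^{-1},Y]_q=0$. Since $K_iK_{N-i}^{-1}\in\mathbf U'$, we get $\Delta B_i\in B_i\otimes K_i+\mathbf U'\otimes\mathbf U$.

On $V$, the element $B_i$ acts as $e_{i+1,i}+e_{(i+1)',i'}$, except that
$$B_n=e_{n+1,n}+p^{-1}e_{n+1,n'},\qquad B_{n+m}=e_{n',n+m}+p\,e_{n,n+m}.$$
By (1), all of these commute with $\kappa$.

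If $m=0$, then $\Delta B_n=B_n\otimes K_n+1\otimes(F_n+qE_nK_n)$. In this case $B_n$ acts as $\kappa+\zeta q^{-1}$ on $\langle v_n,v_{n+1}\rangle$, and as $\zeta$ on the other basis vectors. This proves the first claim.

For the second claim, only the white divided powers need checking. If $i\ne N-i$, then $Z=c_iY_iK_i$ satisfies $ZF_i=q^{-2}F_iZ$. Hence
$$B_i^{(k)}=\sum_{a+b=k}q^{-ab}F_i^{(a)}Z^{(b)}.\tag{3}$$
This lies in $U_{\mathcal A}$, because $Y_i$ is the image of $E_{N-i}$ under a braid automorphism.

Now let $m=0$ and $i=n$. By (1), $V^{\otimes r}$ is generated over $H$ by the $v_f$ with all letters in $I^+$. Suppose such an $f$ contains the letter $n+1$ exactly $l$ times, and put $u_k=q^{k(k-l)}E_n^{(k)}v_f$. Since $F_nv_f=0$,
$$B_nu_k=[k+1]u_{k+1}+\zeta q^{2k-l}u_k+q^{2k-1-l}[l-k+1]u_{k-1}.$$
Also $d_{n+1}u_k=q^lu_k$. Comparison with (2) gives $B_n^{(k)}v_f=u_k\in V^{\otimes r}$. As $B_n^{(k)}$ commutes with $H$, it preserves $V^{\otimes r}$. ∎

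## 4. Three lemmas on coordinates

**Lemma 2.** *If $x\in S_R(r)$ and $X_C(x)=0$ for all $C\in\Xi$ with $|C|=r$, then $x=0$.*

*Proof.* Write $X_{g,f}$ for $X_{g,f}(x)$. If $s$ is an ascent of both $g$ and $f$, the equation $xT_s=T_sx$ gives
$$X_{g,sf}=X_{sg,f},\qquad X_{sg,sf}=X_{g,f}+(q_s-q_s^{-1})X_{sg,f}.\tag{4}$$
If $s$ fixes one of $g,f$ and is an ascent of the other, it gives
$$X_{sg,sf}=q_sX_{g,f}.\tag{5}$$

Choose strictly increasing real sequences $(\beta_i)$ and $(\beta^*_i)$ indexed by the letters. Require $\beta_{i'}=-\beta_i$ and $\beta^*_{i'}=-\beta^*_i$ for white $i$, and $\beta_i>0>\beta^*_i$ for black $i$. Put $\omega(g,f)=\sum_{k=1}^r\beta_{g_k}\beta^*_{f_k}$. In (4) we then have $\omega(sg,f)<\omega(g,f)=\omega(sg,sf)$.

Suppose $x\ne0$, and take $(g,f)$ with $X_{g,f}\ne0$ and $\omega$ minimal. By (4) and (5), $X_{sg,sf}\ne0$ for every $s$. For $s\ne s_0$ the value of $\omega$ is unchanged, so we may permute the pairs $(g_k,f_k)$ freely.

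If $(g_1,f_1)\notin\mathcal Q$, then $(\tau g_1,\tau f_1)\in\mathcal Q$, and applying $s_0$ does not increase $\omega$. We may therefore move all pairs into $\mathcal Q$ and sort them. This gives $X_C(x)\neq0$ for some $C$. ∎

Grade $\mathbf U$ by $(\mathbb Z/2)^N$, with $\deg D_a=\mathbf e_a$, $\deg F_i=\alpha_i$ and $\deg E_i=0$. "Homogeneous" refers to this grading. All generators of $U^\imath_{\mathcal A}$ and of $U_{\mathcal A}$ are homogeneous. Call a Laurent polynomial *pure* if it is even or odd in each variable.

**Lemma 3.** *For $u\in\mathbf U$ and $A\in\Xi^0$ there is a unique $\gamma_A(u)\in\mathcal L$ with*
$$X_{A+\lambda}(u)=\gamma_A(u)(q^\lambda)\qquad\text{for all }\lambda\in\mathbb N^J.$$
*It vanishes for all but finitely many $A$. It is pure if $u$ is homogeneous.*

*Proof.* Uniqueness is clear. We may assume that $u$ is a monomial in the $E_i,F_i,D_a^{\pm1}$. Then $X_{A+\lambda}(u)=0$ whenever $|A|$ exceeds the length of $u$.

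Expand the iterated coproduct of $u$ as a sum of tensors of monomials $\bigotimes_{(i,j)\in\mathcal Q}u_{ij}$. With $C=A+\lambda$,
$$X_C(u)=\sum\ \prod_{(i,j)\in\mathcal Q}\big(\text{coefficient of }v_i^{\otimes c_{ij}}\text{ in }u_{ij}v_j^{\otimes c_{ij}}\big).$$
Only terms in which each $u_{ij}$ has weight $a_{ij}(\mathbf e_i-\mathbf e_j)$ contribute. The factors with $i\ne j$ do not depend on $\lambda$.

The vector $v_a^{\otimes\lambda_a}$ lies in the quantum symmetric power. This module has a weight basis $z^\mu$ with $E_iz^\mu=[\mu_{i+1}]z^{\mu+\alpha_i}$ and $F_iz^\mu=[\mu_i]z^{\mu-\alpha_i}$. So the factor at $(a,a)$ is a Laurent polynomial in $q^{\lambda_a}$. Its parity is the number of occurrences of $F_a$, $E_{a-1}$ and $D_a^{\pm1}$ in $u_{aa}$. Since $u_{aa}$ has weight zero, this is the $a$-th coordinate of $\deg u_{aa}$.

By the coproduct formulas, $\deg u_{aa}$ equals $\deg u$ plus the total weight of the later tensor factors, modulo 2. This depends only on $\deg u$, $A$ and $a$. ∎

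**Lemma 4.** *Let $c\in\mathcal L$ be pure. If $c(q^\lambda)\in\mathcal A$ for all $\lambda$ in some translate of $\mathbb N^J$ in $\mathbb Z^J$, then $c\in\mathcal C$. The same holds with $q$ replaced by $q^2$ in some of the variables.*

*Proof.* Shift the variables and multiply by a monomial. We may then assume that the translate is $\mathbb N^J$ and that $c$ is a polynomial in the $t_a^2$.

Such polynomials have the $\mathbb F$-basis $P_\mu=t^\mu{t\brack\mu}$. The value $P_\mu(q^\lambda)$ lies in $\mathcal A$, vanishes unless $\mu\le\lambda$ coordinatewise, and is a unit if $\mu=\lambda$. By induction on $\mu$, the coefficients of $c$ in this basis lie in $\mathcal A$. ∎

## 5. Triangularity

For $A\in\Xi^0$, form $A^\sharp$ by moving each entry at $(i,j)$ with $i<j$ and $i,j\in I^+$ to position $(i',j')$. This is a bijection from $\Xi^0$ onto the $\mathbb N$-matrices supported on
$$\{(i,j):i>j\}\cup\{(i,j):i<j,\ i,j\in I^\bullet\}.$$
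Put $b_{ij}=\sum_{l\le j}a^\sharp_{il}$ for $j<i$, and $b_{ij}=\sum_{l\ge j}a^\sharp_{il}$ for $j>i$. Define
$$\Phi_i=B_{i-1}^{(b_{i,i-1})}\cdots B_2^{(b_{i2})}B_1^{(b_{i1})},\qquad \Psi_i=E_i^{(b_{i,i+1})}\cdots E_{n+m-1}^{(b_{i,n+m})},$$
$$M_A=\Psi_{n+m-1}\cdots\Psi_{n+1}\,\Phi_2\Phi_3\cdots\Phi_N\ \in U^\imath_{\mathcal A}.$$
There are no factors $\Psi_i$ if $m\le 1$.

Let $h(i)$ be the number of white nodes smaller than the letter $i$, and put $h(A)=\sum a_{ij}|h(i)-h(j)|$. This is the sum of the exponents of the white $B_i$ in $M_A$.

Define the corner sums
$$\sigma_{ij}(A)=\sum_{k\ge i,\ l\le j}a^\sharp_{kl}\quad(i>j),\qquad \sigma_{ij}(A)=\sum_{k\le i,\ l\ge j}a^\sharp_{kl}\quad(i<j).$$
They determine $A$. Let $\sigma(A)$ be their sum. Write $\tilde A\prec A$ if $(h(\tilde A),\sigma(\tilde A))$ is lexicographically smaller than $(h(A),\sigma(A))$. This order is well founded.

**Lemma 5.** *We have $\gamma_{\tilde A}(M_A)=0$ unless $\tilde A=A$ or $\tilde A\prec A$. Moreover $\gamma_A(M_A)$ is a Laurent monomial in $q$ and the $t_a$.*

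*Proof.* Let $(g,f)$ be the pair of words attached to $\tilde A+\lambda$.

*Reduction to type A.* Expand $M_A$ into monomials in the generators of $\mathbf U$. Each monomial has at most $h(A)$ factors $E_j$ or $F_j$ with $j$ white. Such a factor changes the value of $h$ at one position by $\pm1$, and the other factors do not change it. Hence $X_{g,f}(M_A)=0$ if $h(\tilde A)>h(A)$.

Assume $h(\tilde A)=h(A)$. In any contributing sequence of steps from $f$ to $g$, the value of $h$ must then be monotone at each position. By the definition of $\mathcal Q$, it can decrease only at positions $k$ with $g_k<f_k$ and $g_k,f_k\in I^+$. Call these positions *descending*. Their letters stay in $I^+$ throughout.

So a white $E_j$ can contribute only if $j>n+m$, that is, only if it comes from a $B_i$ with $i<n$. In computing $X_{g,f}(M_A)$ we may therefore replace $B_i^{(k)}$ by $F_i^{(k)}$ for all $i\ge n$. This includes the case (2), since terms with fewer than $k$ white factors do not contribute.

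For $i<n$, formula (3) shows that $B_i^{(k)}$ chooses $k$ positions in all possible ways, and makes the step $i\to i+1$ or $i'\to(i+1)'$ at each. Each choice has a power of $q$ as its coefficient. The operators $F_i^{(k)}$ and $E_j^{(k)}$ act similarly. Thus $X_{g,f}(M_A)$ is a sum of powers of $q$ indexed by *histories*, meaning sequences of such choices that lead from $f$ to $g$.

Descending positions make only steps $i'\to(i+1)'$ with $i<n$, and no other position makes such a step. Apply $i\mapsto i'$ to the letters at all descending positions. This gives a bijection with the histories for the monomial in which every $B_i$ is replaced by $F_i$. In the new pair of words, the number of positions going from $j$ to $i\neq j$ is $\tilde a^\sharp_{ij}$.

*Counting type A histories.* Let $i>j$. A position going from a letter $\le j$ to a letter $\ge i$ makes the step $j\to j+1$ in some $\Phi_k$. From then on it cannot be raised above $k$, so $k\ge i$. The number of such steps is $\sum_{k\ge i}b_{kj}=\sigma_{ij}(A)$. So if a history exists, $\sigma_{ij}(\tilde A)\le\sigma_{ij}(A)$.

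For $i<j$, the same argument applies to the steps $j\to j-1$ in the $\Psi_k$ with $k\le i$. Hence $\tilde A=A$ or $\tilde A\prec A$.

Suppose $\tilde A=A$. All the inequalities are then equalities. So every step of $\Phi_k$ is made at a position that starts below $k$ and ends at $k$. Likewise, every step of $\Psi_k$ is made at a position that starts above $k$ and ends at $k$.

Exactly one history has these properties. It never moves the positions counted by $\lambda$. By the coproduct formulas, its exponent of $q$ is an affine function of $\lambda$ with integer coefficients. ∎

## 6. Realisation and integral bases

### Proof of Theorem A and of the first surjection in Theorem B

Consider $\gamma=(\gamma_A):\mathbf U^\imath\to\bigoplus_{A\in\Xi^0}\mathcal L$. It is injective by Lemmas 1 and 2 and the faithfulness of $\mathbf U$ on tensor spaces. Lemmas 3 and 4 give
$$\gamma(u)\in\textstyle\bigoplus_A\mathcal C\quad\text{whenever $u$ is homogeneous and preserves every }V^{\otimes r}.\tag{6}$$
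In particular $\gamma(U^\imath_{\mathcal A})\subset\bigoplus_A\mathcal C$.

Let $\operatorname{ro}(\tilde A)\in\mathbb N^J$ be the vector of row sums. The word $g$ in any $X_C$ has all its letters in $J$, so
$$\gamma_{\tilde A}(c(d)u)=c(q^{\operatorname{ro}(\tilde A)}t)\,\gamma_{\tilde A}(u)\qquad(c\in\mathcal L).$$
By Lemma 5 and induction along $\prec$, the map
$$(c_A)_A\longmapsto\gamma\Big(\sum_Ac_A(d)M_A\Big)$$
is a bijection of $\bigoplus_A\mathcal L$ onto itself, and also of $\bigoplus_A\mathcal C$ onto itself. Since $\gamma$ is injective, we obtain
$$\gamma:\mathbf U^\imath\xrightarrow{\ \sim\ }\bigoplus_A\mathcal L,\qquad \gamma:U^\imath_{\mathcal A}=\bigoplus_A\mathcal C(d)M_A\xrightarrow{\ \sim\ }\bigoplus_A\mathcal C.\tag{7}$$

Let $C=A+\mu$ with $|C|=r$. By (7) there is $u\in U^\imath_{\mathcal A}$ with $\gamma_A(u)={t\brack\mu}$ and all other components zero. If $|\lambda|=|\mu|$, the value of ${t\brack\mu}$ at $q^\lambda$ is $\delta_{\lambda\mu}$. So $u$ acts on $V^{\otimes r}$ as an operator $\xi_C$ with $X_{\tilde C}(\xi_C)=\delta_{C\tilde C}$.

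By Lemma 2, the $\xi_C$ form a basis of $S_R(r)$ for every $R$. This proves the opening statement of Theorem A and the surjectivity of $U^\imath_R\to S_R(r)$.

Any $u\in\mathbf U^\imath$ acts as $\sum_AA(\gamma_A(u))$. So (7) gives parts 1 and 2, and the basis in part 3.

Finally, (6) and (7) show that $U^\imath_{\mathcal A}$ is the span of the homogeneous elements of $\mathbf U^\imath$ that preserve all $V^{\otimes r}$. The case $(n,m)=(0,N)$ gives the same description of $U_{\mathcal A}$ inside $\mathbf U$. Since $\mathbf U^\imath$ is a graded subspace, $U^\imath_{\mathcal A}=\mathbf U^\imath\cap U_{\mathcal A}$. ∎

**Remark.** For $m\le1$ the $\xi_C$ are, up to units, the usual double coset basis; compare [LW, §§3.1–3.2]. So part 1 extends the realisation of [DW1]. Products of the $\xi_C$ can be computed from (4) and (5). We do not write out closed multiplication formulas like those in [DW1, §4].

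### Proof of Theorem C

In this subsection we use the notation of [DW1], with $\mathcal Z=\mathbb Z[v^{\pm1}]$. The form $U^\jmath(n)_{\mathcal Z}$ is generated by the $e_i^{(k)}$, $f_i^{(k)}$, $d_a$ and ${d_a\brack k}$, where $1\le i\le n$ and $1\le a\le n+1$. The binomials have base $v$ for $a\le n$ and base $v^2$ for $a=n+1$. Let $\mathcal C$ be the corresponding Cartan algebra.

For each centrosymmetric $\mathbb N$-matrix $A$ of size $2n+1$ with zero diagonal, [DW1, §6] defines a monomial $\mathcal M^{A,\mathbf 0}$ in the divided powers. For $\lambda\in\mathbb N^{n+1}$ one puts $\mathcal M^{A,\lambda}={d\brack\lambda}\mathcal M^{A,\mathbf 0}$ and $\tilde\lambda=(\lambda_1,\dots,\lambda_n,2\lambda_{n+1}+1,\lambda_n,\dots,\lambda_1)$.

We use the following results of [DW1] (Lemma 5.1, Corollary 5.3, and Theorems 6.1, 6.5 and 7.1) about the embedding $\phi^\jmath$ into the product of Schur algebras.

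* The elements $c(d)\mathcal M^{A,\mathbf 0}$, with $c$ a Laurent polynomial, span $\mathbf U^\jmath(n)$.
* The image $\phi^\jmath(\mathcal M^{A,\mathbf 0})$ is $\sum_\lambda[A+\tilde\lambda]$ plus terms whose off-diagonal part is smaller than $A$ in a partial order.
* On a standard basis element with row sums $\tilde\mu$, left multiplication by $d_a$ is $v^{\mu_a}$ for $a\le n$ and $v^{2\mu_{n+1}}$ for $a=n+1$.
* Elements of $\phi^\jmath(U^\jmath(n)_{\mathcal Z})$ have coefficients in $\mathcal Z$.

The defining relations of $\mathbf U^\jmath(n)$ are homogeneous for the $(\mathbb Z/2)^{n+1}$-grading with $\deg d_a=\mathbf e_a$, $\deg e_i=\mathbf e_i+\mathbf e_{i+1}$ and $\deg f_i=0$. So are the generators of $U^\jmath(n)_{\mathcal Z}$.

Write a homogeneous element of $U^\jmath(n)_{\mathcal Z}$ as $u=\sum c_A(d)\mathcal M^{A,\mathbf 0}$, with each $c_A$ pure. Take $A$ maximal with $c_A\ne0$. The coefficient of $[A+\tilde\lambda]$ in $\phi^\jmath(u)$ is
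$$c_A(v^{\mu_1},\dots,v^{\mu_n},v^{2\mu_{n+1}}),\qquad\text{where }\tilde\mu=\operatorname{ro}(A)+\tilde\lambda.$$
It lies in $\mathcal Z$ for all $\lambda$, so $c_A\in\mathcal C$ by Lemma 4. Subtract this term and induct on the number of terms. This proves that the stated set spans.

The same coefficient shows that $u\ne0$ if some $c_A\ne0$. This proves linear independence. ∎

## 7. The Hecke half of the duality

Let $\mathsf g$ be the number of good elements of $W$. We prove a lower bound for the image of $H$, and a matching upper bound for the commutant of $U^\imath$.

**Proposition 6.** *The operators $T_w$ with $w$ good form a basis of a direct summand of $\operatorname{End}_{\mathcal A}(V^{\otimes r})$.*

*Proof.* Let $w$ be good. For $k\in\{\pm1,\dots,\pm r\}$, let $L(k)$ be the greatest length of a decreasing subsequence of $w$ ending at position $k$. By symmetry, $L(-k)$ is the greatest length of one starting at $k$. So (G1) gives $L(k)+L(-k)\le N+1$. Also, $w$ is increasing on each level set of $L$.

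Define a word $f=f^w$ on each pair of positions $\pm k$ as follows.

* If $\min(L(k),L(-k))\le n$, choose the sign so that $L(k)\le n$. Put $f_k=L(k)$ and $f_{-k}=L(k)'$.
* Otherwise take $k>0$. Then $L(k)\in I^\bullet$, and $w(k)>0$ by (G2). Put $f_k=f_{-k}=L(k)$.

Then $w$ is increasing on every fibre of $f$ in $\{\pm1,\dots,\pm r\}$. For a white letter, the fibre or its negative lies in a level set of $L$. For a black letter, the fibre is symmetric, and $w$ is positive and increasing on its positive half.

Suppose $uf=wf$ with $u\ne w$. Then $u$ and $w$ map each fibre onto the same set, so some fibre contains $a<b$ with $u(a)>u(b)$. The reflection $\varrho\in W$ exchanging $a$ and $b$ fixes $f$, and $\ell(u\varrho)<\ell(u)$. Hence $w$ is the unique shortest element sending $f$ to $wf$.

By (1), $T_uv_f$ is a unit times $v_{uf}$, plus a combination of vectors $v_{yf}$ with $\ell(y)<\ell(u)$. So $X_{wf,f}(T_w)$ is a unit, and $X_{wf,f}(T_u)=0$ if $u\ne w$ and $\ell(u)\le\ell(w)$. The matrix $\big(X_{wf^w,f^w}(T_u)\big)$, indexed by good $u$ and $w$, is therefore invertible over $\mathcal A$. ∎

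Now specialise to $\mathbb C$ with $p=q=1$. The involution $\kappa:v_i\mapsto v_{\tau i}$ of $V_{\mathbb C}$ has eigenspaces $V^+$ and $V^-$, of dimensions $n+m$ and $n$. Let $G=GL(V^+)\times GL(V^-)$.

**Proposition 7.** $\dim\operatorname{End}_G(V_{\mathbb C}^{\otimes r})\le\mathsf g$.

*Proof.* The sign change $\eta_k=(k,-k)$ acts as $\kappa$ on the $|k|$-th factor. The projectors $\prod_{k=1}^r(1\pm\eta_k)/2$ split tensor space into place permutations of the spaces $(V^+)^{\otimes a}\otimes(V^-)^{\otimes (r-a)}$. So classical Schur–Weyl duality for $V^+$ and $V^-$ shows that $\operatorname{End}_G(V_{\mathbb C}^{\otimes r})$ is the image of $\mathbb CW$.

Order $W$ lexicographically by $(w(r),w(r-1),\dots,w(1))$. It suffices to show that each $w$ that is not good acts as a combination of larger elements.

*Choice of positions.* We find a set $P=\{a_1<\dots<a_l<b_1<\dots<b_k\}$ with the following properties.

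* $P\cap-P=\emptyset$, and $w$ is decreasing on $P$.
* $b_j>0>w(b_j)$, $|a_i|<b_j$ and $|w(a_i)|<|w(b_j)|$ for all $i,j$.
* $k\ge n+1$ or $2k+l\ge N+1$.

If (G2) fails, take $l=0$ and $k=n+1$. Otherwise $w$ is decreasing on some set $D$ of $N+1$ positions. If $D\cap-D=\emptyset$, take $P=D$ and $k=0$.

In the remaining case, let $b>0$ be least with $\pm b\in D$. Then $w(b)<0$. Replacing $D$ by $-D$ if necessary, assume that $D$ has at least as many elements $\ge b$ as elements $\le-b$. Let the $b_j$ be the elements of $D$ that are $\ge b$, and let the $a_i$ be those strictly between $-b$ and $b$.

*A relation.* Embed $\operatorname{Sym}(P)$ in $W$ by $\pi(-x)=-\pi(x)$, fixing all other positions. Put
$$\theta=\sum_{x\in P}\frac{1-\eta_x}2,\qquad z=\prod_{j=n-k+1}^n(\theta-j)\sum_{\pi\in\operatorname{Sym}(P)}\operatorname{sgn}(\pi)\pi .$$
We claim that $z$ acts as zero. After conjugation by sign changes, the last sum antisymmetrises $k+l$ tensor factors. The element $\theta$ acts as $j$ on $\Lambda^{k+l-j}V^+\otimes\Lambda^jV^-$. This space is nonzero only if $\max(0,k+l-n-m)\le j\le n$. By the third property of $P$, every such $j$ satisfies $j\geq n-k+1$. This proves the claim.

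Write $\eta_Q=\prod_{x\in Q}\eta_x$. Then $z$ is a combination of the distinct group elements $\eta_Q\pi$ with $Q\subset P$ and $|Q|\le k$. Those with $|Q|=k$ have coefficient $\pm k!/2^k$.

Let $Q_0=\{b_1,\dots,b_k\}$. The element $w\eta_{Q_0}z$ acts as zero and contains $w$ with nonzero coefficient. It remains to show that each other term $u=w\eta_{Q_0}\eta_Q\pi$ is larger than $w$.

*Comparison.* The element $u$ agrees with $w$ outside $\pm P$. The values $w\eta_{Q_0}(b_j)=|w(b_j)|$ increase with $j$, and they are the $k$ largest absolute values taken on $P$. Hence $u(b_k)\ge w(b_k)$, with equality only if $\pi b_k=b_k\in Q$.

Continue with $b_{k-1},\dots,b_1$. Either $u>w$, or else $Q=Q_0$ and $u=w\pi$, where $\pi\ne1$ permutes the $a_i$.

In the second case, let $a$ be the point of $P$ of largest absolute value moved by $\pi$. If $a>0$, then $\pi a<a$, so $u(a)>w(a)$. If $a<0$, then $\pi a>a$, so $u(-a)>w(-a)$. In both cases $u>w$. ∎

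**Proposition 8.** *For every field $\Bbbk$ that is an $\mathcal A$-algebra,*
$$\dim_\Bbbk\operatorname{End}_{U^\imath_\Bbbk}(V_\Bbbk^{\otimes r})\le\dim_{\mathbb C}\operatorname{End}_G(V_{\mathbb C}^{\otimes r}).$$

*Proof.* For $\nu\in\mathbb Z^N$, let $Z_\nu(a,b)$ be the space of linear maps $V_\Bbbk^{\otimes a}\to V_\Bbbk^{\otimes b}$ that shift weights by $\nu$ and commute with all $F_i^{(k)}$. Let
$$\Lambda=\{\nu:\ \nu_i=0\text{ for black }i,\ \ \nu_{i'}=-\nu_i\text{ for white }i\}.$$

*Step 1: leading terms.* For $|\mu|=r$, the element ${d\brack\mu}$ projects onto the span of the words having $\mu_a$ letters in $\{a,\tau a\}$ for each $a\in J$. So a $U^\imath_\Bbbk$-endomorphism $\phi$ has all its weight components in $\Lambda$.

Give the weight $\nu$ the height $\sum_i i\nu_i$. By (2) and (3), the operator $B_i^{(k)}$ on $V^{\otimes r}$ is $F_i^{(k)}$ plus terms of smaller height. Therefore the components of $\phi$ of greatest height commute with all $F_i^{(k)}$. Filtering by height gives
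$$\dim\operatorname{End}_{U^\imath_\Bbbk}(V_\Bbbk^{\otimes r})\le\sum_{\nu\in\Lambda}\dim Z_\nu(r,r).\tag{8}$$

*Step 2: $Z_\nu(a,b)=0$ unless $\nu$ is weakly increasing.* The Hopf algebra $\Bbbk\otimes U_{\mathcal A}$ acts on $\operatorname{Hom}(V_\Bbbk^{\otimes a},V_\Bbbk^{\otimes b})$ by $u\cdot\phi=\sum u_{(1)}\phi S(u_{(2)})$. The first tensor factors in $\Delta F_i^{(k)}$ are divided powers of $F_i$. So any $\phi\in Z_\nu(a,b)$ satisfies $F_i^{(k)}\cdot\phi=0$ for $k\ge1$.

Suppose $\phi\neq0$ and $c=\nu_i-\nu_{i+1}>0$. The commutation formula for divided powers [Lu2, 23.1.3] gives $F_i^{(k)}E_i^{(k)}\cdot\phi=y_k\phi$, where $y_k$ is the Gaussian binomial coefficient with upper entry $-c$ and lower entry $k$. These satisfy
$$\sum_{k\ge0}y_kx^k=\prod_{j=0}^{c-1}(1+q^{c-1-2j}x)^{-1}.$$
The right side is not a polynomial over $\Bbbk$. So $E_i^{(k)}\cdot\phi\ne0$ for infinitely many $k$. This is impossible, since the Hom space has finitely many weights.

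*Step 3: comparison with characteristic zero.* Filter $V_\Bbbk\otimes M$, for $M$ a tensor power, by the subspaces $\langle v_j,\dots,v_N\rangle\otimes M$. They are stable under all $F_i^{(k)}$. As modules for these operators, the quotients are copies of $M$ with weights shifted by $\mathbf e_j$. Left exactness of Hom gives
$$\dim Z_\nu(a,b)\le\sum_j\dim Z_{\nu-\mathbf e_j}(a,b-1),\qquad \dim Z_\nu(a,b)\le\sum_j\dim Z_{\nu+\mathbf e_j}(a-1,b),$$
for $b\ge1$ and $a\ge1$ respectively.

Let $\mathsf m_\nu(a,b)$ be the multiplicity in $\operatorname{Hom}(V_{\mathbb C}^{\otimes a},V_{\mathbb C}^{\otimes b})$ of the simple $GL_N(\mathbb C)$-module of lowest weight $\nu$. Set it equal to zero if $\nu$ is not weakly increasing. By Pieri's rule, these numbers satisfy the same recursions with equality when $\nu$ is weakly increasing. Step 2 and induction from $a=b=0$ now give
$$\dim Z_\nu(a,b)\le \mathsf m_\nu(a,b).\tag{9}$$

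*Step 4: fixed vectors.* Every simple $GL_N(\mathbb C)$-module with lowest weight in $\Lambda$ has a nonzero $G$-fixed vector. This is part of the Cartan–Helgason theorem, and here is a direct proof.

For $j\le n$, consider the upper right $j\times j$ minor of $x\kappa x^{-1}$, as a function of $x\in GL_N/G$. It is nonzero at $x=1$. It is a lowest weight vector of weight $\sum_{i\le j}(\mathbf e_{i'}-\mathbf e_i)$. Products of these minors give all weakly increasing $\nu\in\Lambda$. Evaluation at $1$ is a nonzero $G$-invariant functional on the simple module generated by such a product. Since $G$ is reductive, that module has a fixed vector.

Hence $\sum_{\nu\in\Lambda}\mathsf m_\nu(r,r)\le\dim\operatorname{End}_G(V_{\mathbb C}^{\otimes r})$. Combine this with (8) and (9). ∎

### End of the proof of Theorem B

Let $\mathcal E=\operatorname{End}_{\mathcal A}(V^{\otimes r})$, and let $\mathcal T$ be the span of the good $T_w$. By Proposition 6, $\mathcal T$ is a free direct summand of rank $\mathsf g$. Consider the map of finitely generated projective modules
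$$\psi:\mathcal E/\mathcal T\longrightarrow\bigoplus_{|C|=r}\mathcal E,\qquad \phi\longmapsto(\phi\xi_C-\xi_C\phi)_C .$$
By §6, the $\xi_C$ span the image of $U^\imath_R$. So for every $R$,
$$\ker(R\otimes\psi)=\operatorname{End}_{U^\imath_R}(V_R^{\otimes r})\big/(R\otimes\mathcal T).$$

By Propositions 7 and 8, this kernel is zero when $R$ is a field. The dual of $\psi$ is therefore surjective modulo every maximal ideal, and hence surjective. So $\psi$ is split injective, and the kernel is zero for every $R$. Thus $\operatorname{End}_{U^\imath_R}(V_R^{\otimes r})=R\otimes\mathcal T$. ∎
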